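\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{hyp}{Hypothesis SP}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\arr}{arr}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}

\title{Temporal Betweenness Needs Time $nM$ at Every Density,\\ and Only Three Variants Can Be Approximated Faster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brunelli, Crescenzi, and Viennot showed that $O(nM)$ operations suffice to compute the betweenness of all nodes of a temporal graph with $n$ nodes and $M$ temporal edges, for seven notions of optimal walk, with or without a bound on waiting times. They conjectured that this is optimal. We prove the conjecture, up to subpolynomial factors, assuming either the $k$-Orthogonal Vectors conjecture or the hardness of branching program satisfiability. The lower bound holds for every notion of optimal walk, every waiting bound, and every density $M=\Theta(n^\gamma)$ with $\gamma\ge1$, even if only one node is of interest. It is not restricted to combinatorial algorithms. We then determine when approximation helps. In eleven of the fourteen cases, approximating all values within any polynomial factor still needs time $(nM)^{1-o(1)}$ at every density. The other three cases are shortest, shortest foremost, and shortest latest paths with unrestricted waiting. For these we give a deterministic algorithm with relative error $\eps$ in which $M$ is no longer multiplied by $n$. With uniform travel times it runs in time $\tO(M+nmD^3/\eps)$, where $m$ is the number of edges of the underlying static graph and $D$ is the largest number of edges of an optimal path.
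\end{abstract}

\section{Introduction}

The betweenness of a node, defined by Freeman~\cite{Freeman}, adds up over all pairs of other nodes the fraction of optimal routes that visit it. In a static graph with $n$ nodes and $m$ edges, the algorithm of Brandes~\cite{Brandes} obtains all these values with one search per source, in $O(nm)$ operations.

In a \emph{temporal graph}, each edge can be used only at given times. A walk may then be optimal because it has few edges (\emph{shortest}), arrives early (\emph{foremost}), leaves late (\emph{latest}), or takes little time (\emph{fastest}). Ties in the last three criteria may be broken by the number of edges, which gives seven criteria in all. One may also require walks to be \emph{restless}, that is, never to wait more than $\beta$ time units at a node. After the work of Bu\ss\ et al~\cite{Buss} and Rymar et al~\cite{Rymar}, Brunelli, Crescenzi, and Viennot~\cite{BCV} solved all these cases in $O(nM)$ operations, where $M$ is the number of temporal edges. They conjectured that their algorithm is optimal and asked for a conditional lower bound in the restless case.

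The question matters most when $M$ is much larger than $n$. A longer observation of a contact network or a timetable adds temporal edges but few new nodes, and in the transit networks of~\cite{BCV} the ratio $M/m$ is already between $33$ and $109$. The quadratic lower bounds for sparse static graphs~\cite{AGV,BCH} say nothing about this regime: they leave room for a running time of $O(M+nm)$. Our contributions are the following. All lower bounds rest on one hypothesis, which follows from the $k$-Orthogonal Vectors ($k$-OV) conjecture and also from the branching program version of the Strong Exponential Time Hypothesis (BP-SETH).

\begin{itemize}
\item We prove that the exponent of $O(nM)$ is optimal at every density (Theorem~\ref{thm:exact}). For each criterion, each $\beta\le\infty$, and each $\gamma\ge1$, computing the betweenness of a single node needs time $n^{1+\gamma-o(1)}$ when $M=\Theta(n^\gamma)$. This holds with unit travel times and an acyclic underlying graph with at most $n$ edges. In the restless case it also holds for undirected temporal graphs and, with arbitrary travel times, when the underlying graph is a star.

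\item We prove the same bound for approximating all values within any polynomial factor (Theorem~\ref{thm:inapprox}). This covers the seven restless cases and four of the seven non-restless ones.

\item We show that the three remaining cases behave differently (Theorem~\ref{thm:alg}). For non-restless shortest, shortest foremost, and shortest latest paths, all values can be computed with relative error $\eps$ in time $\tO(M+nm\,\mathrm{poly}(D/\eps))$, where $D<n$ is the largest number of edges of an optimal path. For polylogarithmic $D/\eps$, this is the cost of reading the input and running the static algorithm, up to logarithmic factors.
\end{itemize}

The results have a common explanation. A hard instance with $M\gg n$ must reuse its nodes for many independent subproblems, and the walks of one subproblem must not disturb the next. A waiting bound, or a criterion based on duration, discards old walks. With foremost walks, old walks remain but can be outnumbered. With non-restless shortest paths, we remove them by letting two nearly equal counts cancel, and this needs high precision. Our algorithm shows that some such need is unavoidable: in this case the counts are monotone in time and have a limited range, so they change significantly only a few times.

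\section{Related work}

Exact algorithms for temporal betweenness are given in~\cite{Buss,Rymar,Naima,BCV}. The sampling algorithms of~\cite{ONBRA,MANTRA} guarantee an additive error on normalised values, which gives no relative guarantee for nodes of small betweenness. Enright, Meeks, and Molter~\cite{EMM} study exact and approximate counting of temporal paths, with applications to the \#P-hard path versions of foremost and fastest betweenness.

The closest lower bounds are those for sparse static graphs by Abboud, Grandoni, and Vassilevska Williams~\cite{AGV} and by Borassi, Crescenzi, and Habib~\cite{BCH}, and the bound of Aubian et al~\cite{Aubian} for temporal connectivity. The latter is stated as $(nM)^{1-\eps}$, but its instances have $M=O(n)$. Aubian et al also prove bounds for edges that are present during intervals, a more succinct model than ours. Several usual sources of hardness were lost in 2026. The APSP and 3SUM hypotheses~\cite{AV} and the hyperclique hypothesis~\cite{Fischer} were refuted, and refutations of SETH for bounded clause width were announced. Chukhin~\cite{Chukhin} reviews the situation and notes that the $k$-OV conjecture remains open. Branching programs were proposed as a safer source of hardness by Abboud et al~\cite{AHVW}.

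Our proofs use several known ideas. The auxiliary Lemma~\ref{lem:batch} rests on the convexity argument of Behrend~\cite{Behrend}, applied one coordinate at a time as in the graphs of Hesse~\cite{Hesse}. Convexity was used to make several copies of a variable agree in~\cite{ALW,ABHS}, and constraints were encoded along cycles of sparse graphs in~\cite{LVW}. The cancellation step in Section~\ref{sec:nonrestless} is a form of Bennett's uncomputation~\cite{Bennett}. Replacing a monotone function by a short step function is a standard tool in approximate dynamic programming and counting~\cite{Halman,GKMSVV}.

\section{Basic definitions and results}\label{sec:defs}

\noindent\textbf{Temporal graphs and walks.} We use the model of~\cite{BCV}. A temporal graph $G=(V,E,\beta)$ has $n$ nodes, $M$ temporal edges, and a waiting bound $\beta\in\mathbb N\cup\{\infty\}$. A temporal edge $e=(u,v,\tau,\lambda)$ leaves $u$ at the integer time $\dep(e)=\tau$ and reaches $v$ at time $\arr(e)=\tau+\lambda$, where the travel time $\lambda$ is a positive integer. The \emph{underlying graph} consists of the $m$ pairs $(u,v)$ for which the set $E_{uv}$ of temporal edges from $u$ to $v$ is not empty. We call $G$ \emph{undirected} if $(v,u,\tau,\lambda)\in E$ whenever $(u,v,\tau,\lambda)\in E$. A \emph{walk} is a sequence of temporal edges $e_1,\dots,e_h$ in which $e_{i+1}$ leaves the node reached by $e_i$ and $\arr(e_i)\le\dep(e_{i+1})\le\arr(e_i)+\beta$. It is a \emph{path} if no node is repeated.

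\medskip\noindent\textbf{Betweenness.} Among the walks from $s$ to $t$, the shortest (Sh) ones minimise $h$, the foremost (Fo) ones minimise $\arr(e_h)$, the latest (La) ones maximise $\dep(e_1)$, and the fastest (Fa) ones minimise the duration $\arr(e_h)-\dep(e_1)$. The criteria SFo, SLa, and SFa select the walks with fewest edges among the Fo, La, and Fa walks. A \emph{variant} is a criterion together with a fixed value of $\beta$. Let $\sigma_{s,t}$ be the number of optimal walks from $s$ to $t$, and let $\sigma_{s,u,t}$ be the total number of visits of these walks to $u$. The betweenness of $u$ is
\[
b(u)=\sum_{s,t}\sigma_{s,u,t}/\sigma_{s,t},
\]
where the sum is over distinct $s,t\in V\setminus\{u\}$ with $\sigma_{s,t}>0$.

\begin{fact}\label{fact:rev}
Let $\tau_{\max}$ be the largest arrival time. Replace every $(u,v,\tau,\lambda)$ by $(v,u,\tau_{\max}-\tau-\lambda,\lambda)$. This exchanges the Fo and La betweenness of every node, and likewise its SFo and SLa betweenness.
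\end{fact}

We work on a word RAM with words of logarithmic size. Hypotheses and lower bounds refer to randomised algorithms with error probability at most $1/3$. We write $[k]=\{1,\dots,k\}$, and $\tO$ hides factors polylogarithmic in $nM/\eps$. All proofs are in the appendix.

\medskip\noindent\textbf{Sweeping programs.} Let $Q=\{0,\dots,q-1\}$. A \emph{$(k,q,L)$-program} consists of a relation $\Gamma_{i,j}(x)\subseteq Q\times Q$ for each $i\in[L]$, $j\in[k]$, and $x\in Q$. It \emph{accepts} $(x_1,\dots,x_k)\in Q^k$ if $(0,0)$ belongs to the left-to-right composition
\[
\Gamma_{1,1}(x_1)\cdots\Gamma_{1,k}(x_k)\;\Gamma_{2,1}(x_1)\cdots\Gamma_{2,k}(x_k)\;\cdots\;\Gamma_{L,1}(x_1)\cdots\Gamma_{L,k}(x_k).
\]
In other words, it is a nondeterministic machine with $q$ states that sweeps $L$ times over its $k$ variables. It is \emph{satisfiable} if it accepts some input.

\begin{hyp}
There are no $k\ge5$ and $\delta>0$ such that the satisfiability of $(k,q,L)$-programs with $L\le q^\delta$ can be decided in time $O(q^{k-\delta})$.
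\end{hyp}

In the $k$-OV problem we are given $k$ lists of $q$ Boolean vectors, and we look for one vector per list such that their coordinatewise product is zero. The \emph{$k$-OV conjecture} says that for all $k\ge2$ and $\delta>0$ there is a $c$ such that time $O(q^{k-\delta})$ does not suffice in dimension $c\log q$. By \emph{BP-SETH} we mean the following weak form of the assumption in~\cite{AHVW}: for no $\delta>0$ can one decide in time $O(2^{(1-\delta)N})$ the satisfiability of nondeterministic branching programs with $N$ Boolean variables and with length and width at most $2^{\delta N}$. As in~\cite{AHVW}, these programs are layered and read one variable per layer.

\begin{fact}\label{fact:hyp}
The $k$-OV conjecture implies Hypothesis SP, and so does BP-SETH.
\end{fact}

\noindent\textbf{Batches.} A directed graph is \emph{layered}, of depth $d$, if its nodes are partitioned into layers $0,\dots,d$ and every edge goes from one layer to the next. A \emph{batch} is a layered graph $H$ of even depth $d\ge2$ together with $K$ spanning subgraphs $H_1,\dots,H_K$. Its first layer is $\{a_1,\dots,a_P\}$ and its last layer is $\{c_1,\dots,c_P\}$, with $P\ge2$. We let $S$ be the number of nodes plus the number of edges of $H$, and we set
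\[
N_p=\sum_{j\in[K]}\bigl(\text{number of paths from $a_p$ to $c_p$ in $H_j$}\bigr).
\]
The next lemma says that a subgraph of size about $q^r$ can test $q^{2r}$ inputs of a program.

\begin{lemma}\label{lem:batch}
Fix an even $r\ge2$ and an integer $g\ge0$, and let $k=2r+g$. Given a $(k,q,L)$-program with $L\le q^{1/(r+2)}$, one can build in time $O(q^{r+g+6})$ a batch with $P=q^r$, $K=q^g$, $d=r(L+1)$, and $S=O(q^{r+6})$, such that the program is satisfiable if and only if $N_p>0$ for some $p$.
\end{lemma}

\section{Proving the lower bounds}\label{sec:lower}

We turn a batch into a temporal graph in which $H_1,\dots,H_K$ appear one after the other on the same nodes. Travel times are $1$ unless stated otherwise. By Fact~\ref{fact:rev}, it is enough to consider the five criteria Sh, Fo, SFo, Fa, and SFa. A walk \emph{beats} another walk with the same endpoints if it has fewer edges, an earlier arrival, and a smaller duration. A beaten walk is optimal for none of the five criteria.

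We will use the following \emph{inequality gadget} from nodes $u_1,\dots,u_P$ to nodes $v_1,\dots,v_P$. It has a new node $h_{i,x}$ for each bit position $i$ of the numbers in $[P]$ and each $x\in\{0,1\}$. There is an edge $(u_p,h_{i,x})$ if bit $i$ of $p$ equals $x$, and an edge $(h_{i,x},v_p)$ if it does not. The gadget is layered, has depth $2$ and size $O(P\log P)$, and connects $u_p$ to $v_{p'}$ exactly when $p\ne p'$.

\subsection{The restless case}

Let $\mu=\beta+1$ if $\beta$ is finite, and $\mu=1$ otherwise. An \emph{episode} is a layered graph, and different episodes may share nodes. To \emph{play} a sequence of episodes of depth at most $d+1$, we give departure time $(3dj+i)\mu$ to the edges that leave layer $i$ of the $j$th episode.

\medskip\noindent\textbf{One detour per pair.} The graph $G_1$ has new nodes $y_{p,i}$ for $p\in[P]$ and $i\in[d]$, and we write $z_p=y_{p,d}$. It plays the following episodes, in this order:
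\begin{itemize}
\item one episode with the edges $(y_{p,i},c_p)$, for all $p$ and all $i<d$;
\item the episodes $H_1,\dots,H_K$;
\item one episode with the \emph{detours} $a_p,y_{p,1},\dots,y_{p,d},c_p$, for all $p$.
\end{itemize}

\noindent\textbf{A shared detour.} The graph $G_2$ is built like $G_1$, with two changes. For each $i$, the nodes $y_{1,i},\dots,y_{P,i}$ are merged into one node $y_i$, and we write $z=y_d$. Moreover, the inequality gadget from the $a_p$ to the $c_p$ is played before all other episodes.

\begin{lemma}\label{lem:restless}
Suppose that $\beta<\infty$ and the criterion is one of the five above, or that $\beta=\infty$ and the criterion is Fa or SFa. In $G_1$ we have $b(z_p)=1$ if $N_p=0$, and $b(z_p)=0$ otherwise. In $G_2$ we have $b(z)=|\{p:N_p=0\}|$. If $\beta<\infty$, both statements remain true when the graphs are made undirected.
\end{lemma}

\noindent\textbf{A star.} If $\beta<\infty$ and travel times are arbitrary, the identity of a node can be stored in the clock. Take as episodes the inequality gadget from the $a_p$ to the $c_p$, then $H_1,\dots,H_K$, and finally the union of the paths $a_p,y_1,\dots,y_{d+1},c_p$. Number their $\nu$ nodes from $0$ to $\nu-1$. If node $x$ lies in layer $i$ of episode $j$, let
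\[
\theta(j,x)=\bigl(3\nu(j(d+3)+i)+x\bigr)\mu .
\]
Each edge $(x,x')$ of episode $j$ becomes a temporal edge that departs at $\theta(j,x)$ and arrives at $\theta(j,x')$. Now merge all nodes of odd layers into one node $o$, and merge $y_2,y_4,\dots,y_d$ into one node $z$. Every edge of the resulting graph $G_3$ has exactly one end at $o$, so its underlying graph is a star when directions are ignored.

\begin{lemma}\label{lem:star}
For $\beta<\infty$ and each of the five criteria, $b(z)=\frac d2\,|\{p:N_p=0\}|$ in $G_3$.
\end{lemma}

\subsection{The non-restless case}\label{sec:nonrestless}

It remains to treat Sh, SFo, and Fo with $\beta=\infty$. A walk can now start in one subgraph $H_j$, wait, and continue in a later one without any penalty. We deal with such walks in two ways.

\medskip\noindent\textbf{Cancelling old walks.} Take two copies $x^+$ and $x^-$ of each node $x$ of $H$. Let $X=(4KS)^d$, $R=\lceil\log_2(8PX^2)\rceil$, and $\tau_j=R+(j-1)(d+1)$. For each edge $(x,x')$ of $H_j$ that leaves layer $i$, we create
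\begin{itemize}
\item the edges $(x^+,x'^+)$ and $(x^-,x'^-)$ at time $\tau_j+i$;
\item if $i<d-1$, the edges $(x^+,x'^-)$ and $(x^-,x'^+)$ at time $\tau_j+d$.
\end{itemize}
We call this temporal graph the \emph{core}. For $\kappa\in\{+,-\}$, let $X_p^\kappa$ be the number of its walks from $a_p^+$ to $c_p^\kappa$.

The graph $G_4^\kappa$ turns these counts into a betweenness value. Let $\ell=R+d+1$. We add to the core nodes $s_p,t_p$ for $p\in[P]$, nodes $y_1,\dots,y_{\ell-1}$, where we write $z=y_{\ell-1}$, and the following:
\begin{itemize}
\item the inequality gadget from the $s_p$ to the $t_p$, at times $0$ and $1$;
\item for each $p$, a path from $s_p$ to $a_p^+$ with new inner nodes, whose $R$ edges have times $0,\dots,R-1$;
\item the edges $(s_p,y_1)$ at time $0$;
\item for $i\in[\ell-2]$, the edge $(y_i,y_{i+1})$ at time $2i$, and also at time $2i+1$ if $i\le R$;
\item the edges $(z,t_p)$ and $(c_p^\kappa,t_p)$, all at one time that is later than every other arrival.
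\end{itemize}

\begin{lemma}\label{lem:cancel}
For every $p$ we have $X_p^+-X_p^-=N_p$. For Sh, SFo, and Fo with $\beta=\infty$, the betweenness of $z$ in $G_4^\kappa$ satisfies
\[
\Bigl|\,2^R\bigl(P(\ell-1)-b(z)\bigr)-\sum_pX_p^\kappa\Bigr|\le\frac18 .
\]
\end{lemma}

\noindent\textbf{Outnumbering old walks.} Foremost walks may repeat nodes, and this lets us create a large gap. The graph $G_5$ has the nodes of $H$ and, for each $p$, new nodes $s_p,t_p,y_p,z_p,a'_p,c'_p,y'_p$. A \emph{round trip} at $x\in\{a_p,c_p,y_p\}$ is an edge $(x,x')$ followed by an edge $(x',x)$ at the next time step. Let $B$ be an integer with $2^B\ge2(KS)^d$. The edges come in the following order, in disjoint time windows:
\begin{itemize}
\item the edges $(s_p,a_p)$, $(s_p,y_p)$, $(y_p,t_p)$, and $(y'_p,t_p)$, all at time $0$;
\item pause $0$, $H_1$, pause $1$, \dots, $H_K$, pause $K$, where each $H_j$ appears layer by layer in $d$ consecutive steps, and each pause has $2B$ successive round trips at every $a_p$ and every $c_p$;
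\item $(2K+1)B$ successive round trips at every $y_p$, followed by the edges $(y_p,z_p)$;
\item the edges $(z_p,t_p)$ and $(c_p,t_p)$, all at the same time.
\end{itemize}

\begin{lemma}\label{lem:pump}
For Fo with $\beta=\infty$, in $G_5$ we have $b(z_p)\ge1/2$ if $N_p=0$, and $b(z_p)\le2^{2-B}$ otherwise.
\end{lemma}

\subsection{The resulting bounds}

All these graphs have roughly $S$ nodes and $KS$ temporal edges, and they test roughly $KS^2$ inputs of a program. The density is set by the choice of $K$.

\begin{theorem}\label{thm:exact}
Assume Hypothesis SP. Fix any variant and any constants $\gamma\ge1$ and $\delta,\eta>0$. No algorithm running in time $O(n^{1+\gamma-\delta})$ computes the betweenness of a given node, within additive error $2^{-n^\eta}$, in temporal graphs with $n$ nodes and $\Theta(n^\gamma)$ temporal edges. This holds even with unit travel times and an acyclic underlying graph with $m\le n$. Moreover:
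\begin{itemize}
\item[(a)] If $\beta<\infty$, the bound holds for additive error $1/3$. It then also holds for undirected graphs with unit travel times, and for stars with arbitrary travel times.
\item[(b)] Under the $k$-OV conjecture, there is a constant $C=C(\gamma,\delta)$ such that the bound holds for additive error $n^{-C}$, even if any two nodes are joined by at most $n^C$ walks.
\end{itemize}
\end{theorem}

Part (b) shows that the hardness is not caused by long numbers. When the underlying graph is acyclic, every walk is a path, so the theorem also applies to definitions that count paths.

\begin{theorem}\label{thm:inapprox}
Assume Hypothesis SP. Fix any variant other than Sh, SFo, and SLa with $\beta=\infty$, and any constants $\gamma\ge1$ and $\delta,c>0$. No algorithm running in time $O(n^{1+\gamma-\delta})$ approximates the betweenness of all nodes within a factor $n^c$, or within additive error $1/5$, in temporal graphs with $n$ nodes and $\Theta(n^\gamma)$ temporal edges. This holds even with unit travel times and $m\le n$.
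\end{theorem}

Our reductions are deterministic. A deterministic algorithm contradicting either theorem would therefore solve branching program satisfiability deterministically with exponential savings. By the argument behind~\cite[Corollary~1]{AHVW}, the class $\mathsf{E}^{\mathsf{NP}}$ would then have no Boolean formulas of size $2^{o(N)}$.

\section{Approximating the Sh, SFo, and SLa betweenness}

Let $\beta=\infty$. By Fact~\ref{fact:rev} we only need to consider Sh and SFo. Removing a closed subwalk saves edges and does not delay the arrival, so all optimal walks are paths. Let $D<n$ be their largest number of edges.

Fix a source $s$. For each node $t\ne s$ reachable from $s$, let $\ell_t$ be the number of edges of an optimal walk to $t$. For all other nodes let $\ell_t=0$. The \emph{deadline} $\theta_t$ is the earliest arrival time at $t$ in the case of SFo, and $\tau_{\max}$ in the case of Sh. The optimal walks from $s$ to $t$ are exactly the walks with $\ell_t$ edges that arrive by time $\theta_t$. As in~\cite{Brandes,BCV}, there is a forward and a backward phase. Here they operate on functions of time and never scan the temporal edges.

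\medskip\noindent\textbf{Forward phase.} Let $f_h(v,\tau)$ be the number of walks with $h$ edges from $s$ to $v$ that arrive by time $\tau$. We have $f_0(s,\cdot)=1$, $f_0(v,\cdot)=0$ for $v\neq s$, and
\begin{equation}\label{eq:f}
f_h(v,\tau)=\sum_u\ \sum_{e\in E_{uv}:\,\arr(e)\le\tau}f_{h-1}(u,\dep(e)),\qquad\sigma_{s,t}=f_{\ell_t}(t,\theta_t).
\end{equation}

\noindent\textbf{Backward phase.} For each $t$ with $\ell_t>h$, consider the walks from $u$ to $t$ that have $\ell_t-h$ edges, depart at time $\tau$ or later, and arrive by time $\theta_t$. Give each of them weight $1/\sigma_{s,t}$, and let $g_h(u,\tau)$ be the total weight over all such $t$. Let $\chi_h(v,\tau)$ be $1/\sigma_{s,v}$ if $\ell_v=h$ and $\tau\le\theta_v$, and $0$ otherwise. Then $g_D=0$, and splitting off the first edge gives, for $1\le h<D$,
\begin{equation}\label{eq:g}
g_h(u,\tau)=\sum_v\ \sum_{e\in E_{uv}:\,\dep(e)\ge\tau}(g_{h+1}+\chi_{h+1})(v,\arr(e)).
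\end{equation}
The contribution of the source $s$ to $b(v)$ is
\begin{equation}\label{eq:b}
\sum_{h\in[D]}\ \sum_u\ \sum_{e\in E_{uv}}f_{h-1}(u,\dep(e))\,g_h(v,\arr(e)).
\end{equation}

\noindent\textbf{Rounding.} The functions $f_h(v,\cdot)$ and $g_h(v,\cdot)$ are monotone, and their nonzero values lie between $M^{-D}$ and $nM^D$. After each application of~\eqref{eq:f} or~\eqref{eq:g}, we keep only $\log_2(D/\eps)+O(1)$ significant bits. The result is a step function with $\tO(D^2/\eps)$ pieces, and we locate them by binary search. A sum over $E_{uv}$ then only requires counting the temporal edges in each piece.

We say that there is \emph{no overtaking} if each $E_{uv}$ can be ordered so that both departure and arrival times are non-decreasing. This is the case when travel times are uniform.

\begin{theorem}\label{thm:alg}
For Sh, SFo, and SLa with $\beta=\infty$, and for $0<\eps\le1$, a deterministic algorithm computes values $\tilde b(v)$ with $|\tilde b(v)-b(v)|\le\eps\,b(v)$ for all nodes $v$. It runs in time $\tO(M+nmD^3/\eps)$ if there is no overtaking, and in time $\tO(M+nmD^5/\eps^2)$ in general.
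\end{theorem}

For constant $\eps$ this is always $\tO(M+n^8)$. Together with Theorem~\ref{thm:inapprox}, this completes the classification.

\begin{corollary}
Assume Hypothesis SP. The variants for which all values can be approximated within a factor $2$ in time $O((nM)^{1-\delta})$, for some $\delta>0$ and at some density $M=\Theta(n^\gamma)$ with $\gamma\ge1$, are exactly Sh, SFo, and SLa with $\beta=\infty$.
\end{corollary}

\section{Further research}

Our lower bounds settle the exponent as a function of $n$ and $M$. The hard instances have $O(n)$ edges per time step, so they do not exclude faster algorithms when the individual time steps are dense. The non-restless constructions are directed, and it would be interesting to extend them to undirected graphs. We do not know the best dependence on $D$ and $\eps$ in Theorem~\ref{thm:alg}. Finally, we have not implemented the approximation algorithm, and its practical value depends on how many pieces the step functions have on real networks.

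\appendix
\part*{Appendix}

\section{Proofs of Section~\ref{sec:defs}}

\paragraph{Proof of Fact~\ref{fact:rev}.} Reading a walk backwards is a bijection between the walks from $s$ to $t$ in the old graph and those from $t$ to $s$ in the new one. It preserves waiting times, the number of edges, and the visits to each node. It turns arrival time $\tau$ into departure time $\tau_{\max}-\tau$, and vice versa.\qed

\paragraph{Proof of Fact~\ref{fact:hyp}.} Suppose that SP fails for $k$ and $\delta$. We may assume $\delta\le1/2$. Then writing down a program takes time $O(Lq^3)=O(q^{k-\delta})$.

Given a $k$-OV instance in dimension $c\log q$, split the coordinates into $L=O(c)$ blocks of at most $\lfloor\log_2q\rfloor$ coordinates. Variable $x_j$ selects a vector of list $j$. During sweep $i$, the state holds the product, restricted to block $i$, of the vectors read so far in this sweep. The last step of the sweep has a transition, to state $0$, only if the full product on the block is zero. This solves $k$-OV in time $O(q^{k-\delta})$ for every $c$.

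Given a branching program of length and width at most $2^{\delta N/k}$, split its variables into $k$ groups of at most $\lceil N/k\rceil$ bits, and let $q=2^{\lceil N/k\rceil}$. Simulate each layer by one sweep. The step that reads the relevant group performs the transition of the layer, and the other steps keep the state. We name the start and accepting nodes $0$ in their layers. Then $L\le q^\delta$, and satisfiability is decided in time $O(q^{k-\delta})=O(2^{(1-\delta/k)N})$.\qed

\paragraph{Proof of Lemma~\ref{lem:batch}.} Write the input of the program as $(p_1,v_1,\dots,p_r,v_r,\xi_1,\dots,\xi_g)$. We index the terminals by $p\in Q^r$ and the subgraphs by $\xi\in Q^g$. For $i\in[L]$, $j\in[r]$, and $\pi,u\in Q$, let $\Gamma^\xi_{i,j}(\pi,u)$ be the composition $\Gamma_{i,2j-1}(\pi)\Gamma_{i,2j}(u)$, followed by $\Gamma_{i,2r+1}(\xi_1)\cdots\Gamma_{i,k}(\xi_g)$ if $j=r$.

Each inner layer contains all integer triples $(y,A,w)$ with
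\[
y\in\{0,\dots,(L+1)q-1\}^r,\qquad 0\le A\le Lrq^2,\qquad w\in Q.
\]
The first and last layers contain only the triples $(p,0,0)$ with $p\in Q^r$, which are the nodes $a_p$ and $c_p$. The $d=r(L+1)$ steps between consecutive layers are indexed by $(i,j)\in[L+1]\times[r]$ in lexicographic order. Let $\mathbf e_j$ be the $j$th unit vector. At step $(i,j)$ and for each $u\in Q$, the graph $H_\xi$ has the following edges out of $(y,A,w)$, provided their heads exist.
\begin{itemize}
\item If $i\le L$ and $\pi=y_j-(i-1)u$ belongs to $Q$, there is an edge to $(y+u\mathbf e_j,\,A+u^2,\,w')$ for each $w'$ with $(w,w')\in\Gamma^\xi_{i,j}(\pi,u)$.
\item If $i=L+1$, there is an edge to $(y-Lu\mathbf e_j,\,A-Lu^2,\,w)$.
\end{itemize}
Let $H$ be the union of the $H_\xi$. It has $O(L)$ layers of $O(L^{r+1}q^{r+3})$ nodes, and out-degree at most $q^2$. Hence $S=O(L^{r+2}q^{r+5})=O(q^{r+6})$. For one $\xi$, all relations $\Gamma^\xi_{i,j}(\pi,u)$ are computed in time $O(Lq^5)$, and the bound on the construction time follows.

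Suppose that the program accepts the input given by $p$, $v$, and $\xi$. Start at $a_p$, choose $u=v_j$ at every step $(i,j)$, and let $w$ follow an accepting run. Before step $(i,j)$ we have $y_j=p_j+(i-1)v_j$, so $\pi=p_j$. All triples stay within their ranges, and the last $r$ steps restore $y=p$ and $A=0$. This is a path to $c_p$ in $H_\xi$.

Conversely, take a path from $a_p$ to $c_p$ in $H_\xi$. Let $u_{i,j}$ be its choice at step $(i,j)$, and let $v_j=u_{L+1,j}$. Since $y$ and $A$ return to their initial values, we have $\sum_{i\le L}u_{i,j}=Lv_j$ for each $j$, and $\sum_j\sum_{i\le L}u_{i,j}^2=L\sum_jv_j^2$. Therefore
\[
\sum_j\sum_{i\le L}(u_{i,j}-v_j)^2=L\sum_jv_j^2-2L\sum_jv_j^2+L\sum_jv_j^2=0 .
\]
So every step $(i,j)$ with $i\le L$ uses $u=v_j$, and hence $\pi=p_j$. The values of $w$ along the path then show that the program accepts the input given by $p$, $v$, and $\xi$.\qed

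\section{Proofs of Section~\ref{sec:lower}}

\paragraph{Proof of Lemma~\ref{lem:restless}.} A path with $h$ edges in one episode waits $\mu-1\le\beta$ at each inner node. It is thus a walk, of duration $(h-1)\mu+1$. In particular, it beats every path with the same endpoints and more edges in a later episode. Departure times in different episodes differ by at least $2d\mu$. If $\beta<\infty$, no walk uses two episodes, because $2d\mu-1>\beta$. If $\beta=\infty$, such a walk has duration more than $2d$, while a detour has duration $d+1$.

In $G_1$, a walk with inner node $z_p$ is a part of the $p$th detour. It ends at $c_p$ and starts at $a_p$ or at some $y_{p,i}$ with $i<d$. In the latter case it is beaten by the edge $(y_{p,i},c_p)$. So only the pair $(a_p,c_p)$ can contribute to $b(z_p)$. If $N_p>0$, the detour is beaten by a path with $d$ edges in some $H_j$. If $N_p=0$, every other walk from $a_p$ to $c_p$ uses at least two episodes, so the detour is the only optimal walk.

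In $G_2$, the same argument applies to the pairs $(y_i,c_p)$ and $(a_p,c_p)$. The only other pairs joined through $z$ are the $(a_p,c_{p'})$ with $p\ne p'$. For these, the walk through $z$ is beaten by a path of the inequality gadget.

Finally, let $\beta<\infty$ and add all opposite edges. Consecutive edges of a walk depart at consecutive multiples of $\mu$, hence in the same episode. An opposite edge goes from some layer $i+1$ to layer $i$. The edges of the preceding time step do not touch layer $i+1$, and those of the following time step do not touch layer $i$. So an opposite edge belongs to no walk with more than one edge. The original underlying graph is acyclic, so there was no walk from the tail of this edge to its head. Hence no betweenness value changes.\qed

\paragraph{Proof of Lemma~\ref{lem:star}.} The times $\theta(j,x)$ are distinct multiples of $\beta+1$. An edge arriving at $\theta(j,x)$ can therefore be followed only by an edge that leaves $x$ in episode $j$. So, despite the merging, the walks of $G_3$ correspond bijectively to the paths of the episodes. A walk with $h$ edges has duration strictly between $(3h-1)\nu\mu$ and $(3h+1)\nu\mu$. It thus beats every walk with the same endpoints and more edges in a later episode.

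A walk that visits $z$, and whose endpoints are distinct and different from $z$, lies in the last episode and has at least three edges. Its endpoints are $(a_p,o)$, $(o,c_p)$, or $(a_p,c_{p'})$. Unless they are $(a_p,c_p)$, the inequality gadget provides a walk with at most two edges that beats it. The walk from $a_p$ to $c_p$ in the last episode is beaten if $N_p>0$, and it is the only walk between these nodes otherwise. It visits $z$ exactly $d/2$ times.\qed

\paragraph{Proof of Lemma~\ref{lem:cancel}.} Fix $p$. At a given time, let $\varphi(x)$ be the number of walks of the core from $a_p^+$ that have arrived at $x^+$, minus the number that have arrived at $x^-$. We count the empty walk, so on layer $0$ the function $\varphi$ is always the indicator of $a_p$. A pair of edges of the first kind adds $\varphi(x)$ to $\varphi(x')$, and a pair of the second kind subtracts it. In both cases $\varphi(x)$ is taken at the departure time.

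We claim that $\varphi$ vanishes on layers $1,\dots,d-1$ at every time $\tau_j$. This is clear for $j=1$. Suppose that it holds for $j$. By induction on the layer, at time $\tau_j+d$ the value $\varphi(x')$ at an inner node $x'$ is the number of paths from $a_p$ to $x'$ in $H_j$. Likewise, $\varphi(c_p)$ has increased by the number of paths from $a_p$ to $c_p$ in $H_j$. The edges of the second kind now all depart simultaneously. They subtract from each inner $\varphi(x')$ the quantity $\sum_{(x,x')\in H_j}\varphi(x)=\varphi(x')$, and they leave the last layer unchanged. This proves the claim. At the end we get $X_p^+-X_p^-=\varphi(c_p)=N_p$.

In $G_4^\kappa$, a walk with inner node $z$ ends at some $t_p$. It starts at some $y_i$ with $i\le\ell-2$ or at some $s_{p'}$. Each of the $P(\ell-2)$ pairs $(y_i,t_p)$ contributes $1$, since all its walks visit $z$. A pair $(s_{p'},t_p)$ with $p'\ne p$ contributes $0$, because of the inequality gadget. All walks from $s_p$ to $t_p$ have $\ell$ edges and the same arrival time, so all are optimal. Of these, $2^R$ visit $z$ and $X_p^\kappa$ go through the core. Hence
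\[
2^R\bigl(P(\ell-1)-b(z)\bigr)=\sum_p\frac{2^RX_p^\kappa}{2^R+X_p^\kappa}=\sum_pX_p^\kappa-\sum_p\frac{(X_p^\kappa)^2}{2^R+X_p^\kappa}.
\]
The core has at most $4KS$ temporal edges, so $X_p^\kappa\le X$. The last sum is thus at most $PX^2/2^R\le1/8$.\qed

\paragraph{Proof of Lemma~\ref{lem:pump}.} Let $W(i)$ be the number of walks from $x$ to $x$, including the empty one, on the edges of $i$ successive round trips at $x$. If $A$ and $A'$ count the walks that have reached $x$ and $x'$, a round trip performs $A':=A'+A$ and then $A:=A+A'$, starting from $A=1$ and $A'=0$. So $W(i)$ is the Fibonacci number $F_{2i+1}$. With $\rho=(3+\sqrt5)/2>2$, this gives $\rho^i/2\le W(i)\le\rho^i$.

A walk with inner node $z_p$ ends at $t_p$ and starts at $y_p$, $y'_p$, or $s_p$. In the first two cases it is not foremost, because of the edges to $t_p$ at time $0$. A walk from $s_p$ cannot use these edges. So all walks from $s_p$ to $t_p$ arrive at the same time and are foremost. Hence $b(z_p)=Y/(Y+Z)$, where $Y=W((2K+1)B)$ counts those through $z_p$ and $Z$ counts those through $a_p$ and $c_p$.

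A walk counted by $Z$ uses $d$ temporal edges of the subgraphs, and there are at most $(KS)^d$ choices for them. Suppose that the first lies in $H_j$ and the last in $H_{j'}$, where $j\le j'$. There are $j$ pauses before $H_j$ and $K+1-j'$ pauses after $H_{j'}$. The number of ways to complete the walk is therefore
\[
W(2Bj)\,W(2B(K+1-j'))\in\bigl[\tfrac14,1\bigr]\cdot\rho^{2B(K+1+j-j')}.
\]
A choice with $j=j'$ exists exactly when $N_p>0$. In that case $Z\ge\rho^{(2K+2)B}/4$, so $b(z_p)\le4\rho^{-B}\le2^{2-B}$. Otherwise $Z\le(KS)^d\rho^{2KB}\le\rho^{(2K+1)B}/2\le Y$, so $b(z_p)\ge1/2$.\qed

\paragraph{Proof of Theorems~\ref{thm:exact} and~\ref{thm:inapprox}.} Suppose that an algorithm of the excluded kind exists. We may assume $\delta\le1$. By Fact~\ref{fact:rev}, we may also assume that the criterion is one of the five of Section~\ref{sec:lower}, since reversal preserves all the stated restrictions. Choose an even $r\ge16/\delta$, and set
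\[
g=\lfloor(\gamma-1)(r+7)\rfloor,\qquad k=2r+g,\qquad\delta'=\min\{\eta,1/(r+2)\},
\]
with $\eta=1$ where the statement has no $\eta$. We decide the satisfiability of $(k,q,L)$-programs with $L\le q^{\delta'}$ in time $O(q^{k-1})$, which contradicts SP. Throughout, $q$ is sufficiently large and $n=q^{r+7}$.

\emph{Sizes.} Build the batch of Lemma~\ref{lem:batch}. Then $d=O(L)$ and $R=O(L\log q)$, so $R\le q$ and $R+3\le n^\eta$. Also, $B=q$ is a valid choice in $G_5$. Each of $G_1,\dots,G_5$ thus has $O(q^{r+6})$ nodes and underlying edges, $O(q^{r+g+6})$ temporal edges, and polynomially bounded times. The underlying graphs of $G_1$, $G_2$, and $G_4^\kappa$ are acyclic. By the choice of $g$,
\[
q^{r+g+7}\le n^\gamma\le q^{r+g+8}.
\]
We pad to $n$ nodes and $\Theta(n^\gamma)$ temporal edges by adding isolated nodes and two new nodes joined at many different times. In $G_3$ we instead add leaves, with edges towards $o$ that depart after all other arrivals. Padding changes no existing betweenness value.

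\emph{Running time.} Building and sorting an instance takes time $O(q^{r+g+9})=O(q^{k-1})$. One call to the algorithm takes time
\[
O(n^{1+\gamma-\delta})=O(q^{k+15-\delta(r+7)})=O(q^{k-1}).
\]

\emph{Theorem~\ref{thm:exact}.} If $\beta<\infty$, or if the criterion is Fa or SFa, we use $G_2$. For part (a) we also use its undirected version or $G_3$. By Lemmas~\ref{lem:restless} and~\ref{lem:star}, $b(z)$ is an integer that tells whether some $N_p$ is positive, so error $1/3$ suffices. In the other cases we use $G_4^+$ and $G_4^-$. By Lemma~\ref{lem:cancel}, a value of $b(z)$ with error at most $2^{-R-3}$ gives the integer $\sum_pX_p^\kappa$ with error at most $1/4$, and rounding gives it exactly. The difference of the two integers is $\sum_pN_p$. If the algorithm is randomised, we take the median of a constant number of runs for each call.

For part (b), let $c$ be the constant given by the $k$-OV conjecture for this $k$ and for time $O(q^{k-1})$. The programs obtained in the proof of Fact~\ref{fact:hyp} have $L=O(c)$. Hence $d=O(1)$ and $R=O(\log n)$. The required error $2^{-R-3}$ is then at least $n^{-C}$, and all numbers of walks in $G_2$ and $G_4^\kappa$ are at most $n^C$, for a constant $C$ that depends only on $\gamma$ and $\delta$.

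\emph{Theorem~\ref{thm:inapprox}.} We use $G_5$ for Fo with $\beta=\infty$, and $G_1$ otherwise. By Lemmas~\ref{lem:restless} and~\ref{lem:pump}, $b(z_p)\ge1/2$ if $N_p=0$, and $b(z_p)\le2^{2-q}=n^{-\omega(1)}$ if $N_p>0$. Either kind of approximation separates these two cases for every $p$.\qed

\section{Proof of Theorem~\ref{thm:alg}}

\paragraph{The exact formulas.} Equations~\eqref{eq:f} and~\eqref{eq:g} follow from the definitions. Take a term of~\eqref{eq:b}, and concatenate a walk counted by $f_{h-1}(u,\dep(e))$, the edge $e$, and a walk to $t$ counted by $g_h(v,\arr(e))$. Since $\beta=\infty$, the result is a walk. It has $\ell_t$ edges and meets the deadline, so it is optimal. It is therefore a path, and $v\notin\{s,t\}$. Conversely, every optimal path with inner node $v$ has exactly one such decomposition. Hence~\eqref{eq:b} is the contribution of $s$ to $b(v)$.

\paragraph{Preprocessing.} We discard isolated nodes. We sort the at most $2M$ departure and arrival times, which form the domain of all our functions. We sort each $E_{uv}$ by departure time, breaking ties by arrival time, and store the minimum arrival time of each suffix. We also build a range tree that counts the points $(\dep(e),\arr(e))$ of $E_{uv}$ in a rectangle in polylogarithmic time. All this takes time $\tO(M)$.

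The earliest arrival over $E_{uv}$, for departures at or after a given time, is now found by binary search. For each source, the temporal version of Dijkstra's algorithm~\cite{BFJ} gives the reachable nodes and their earliest arrival times in time $\tO(m)$. Rounds of Bellman--Ford then give the earliest arrival with at most $h$ edges, for $h=1,2,\dots$, in time $\tO(m)$ each. The value $\ell_t$ is the first $h$ for which this time is at most $\theta_t$, and we stop when all reachable nodes have a value. So all $\theta_t$ and $\ell_t$, and also $D$, are found in total time $\tO(nmD)$.

\paragraph{Computing the step functions.} Let $\alpha=\eps/(14D)$. We use floating-point numbers with $O(\log(nM/\eps))$ bits, rounded downwards. We only add, multiply, and invert non-negative numbers, and each sum has at most $nDM$ nonzero terms. We can therefore fix the precision so that the evaluation of any one sum below, including its terms, errs by a factor of at most $e^{\alpha}$.

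Suppose that the approximations $\tilde f_{h-1}(u,\cdot)$ are stored as step functions with at most $J$ pieces. Group the edges of $E_{uv}$ by the piece that contains their departure time. The inner sum of~\eqref{eq:f} becomes $\sum_{i\le J}x_i\,n_i(\tau)$, where $x_i$ is the value on piece $i$ and $n_i(\tau)$ counts the edges of group $i$ that arrive by time $\tau$. This takes $J$ range queries. If there is no overtaking, the groups are consecutive segments of $E_{uv}$, and the edges that arrive by time $\tau$ form a prefix. We then store the partial sums over whole groups, in time $\tO(J)$, and each evaluation takes time $\tO(1)$.

We add the terms in a fixed order, first over $i$ and then over $u$. Each $n_i$ is non-decreasing, and rounded addition and multiplication are monotone. So the computed value is non-decreasing in $\tau$. We define $\tilde f_h(v,\tau)$ by rounding this value down to $\lceil\log_2(1/\alpha)\rceil+1$ significant bits. This preserves monotonicity and loses a factor of at most $1+\alpha\le e^\alpha$. Each piece of $\tilde f_h(v,\cdot)$ is found by binary search, with $O(\log M)$ evaluations.

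The backward phase is symmetric. It uses $\tilde\sigma_{s,t}=\tilde f_{\ell_t}(t,\theta_t)$ and groups the edges by arrival time. The term $\chi_{h+1}$ adds at most one piece. Finally, an inner sum of~\eqref{eq:b} takes one range query for each of the $J^2$ pairs of pieces. If there is no overtaking, the product of the two functions is constant on $O(J)$ consecutive segments of $E_{uv}$, and time $\tO(J)$ suffices.

\paragraph{Error.} Write $x\approx_iy$ if $e^{-i\alpha}y\le x\le e^{i\alpha}y$. This relation is preserved by sums of non-negative terms and by inversion, and the indices add under multiplication. Each application of~\eqref{eq:f} or~\eqref{eq:g} increases the index by at most $2$. By induction, $\tilde f_h\approx_{2h}f_h$, then $\tilde\sigma_{s,t}\approx_{2D}\sigma_{s,t}$, and then $\tilde g_h\approx_{2D+2(D-h)}g_h$. Summing~\eqref{eq:b} over all sources gives $\tilde b(v)\approx_{6D+1}b(v)$. Since $(6D+1)\alpha\le\eps/2$ and $\eps\le1$, we obtain $|\tilde b(v)-b(v)|\le\eps\,b(v)$.

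\paragraph{Running time.} By the error bounds, the nonzero values of $\tilde f_h$ and $\tilde g_h$ lie between $M^{-D}/2$ and $2nM^D$. There are $O(1/\alpha)$ rounded values between consecutive powers of two. As the functions are monotone, we can take $J=O(D\log(nM)/\alpha)=\tO(D^2/\eps)$. For each of the $n$ sources and each of the $D$ values of $h$, we spend time $\tO(mJ)$ if there is no overtaking and $\tO(mJ^2)$ in general. This gives the stated bounds for Sh and SFo. The reversal of Fact~\ref{fact:rev} preserves the absence of overtaking, so the bounds also hold for SLa.\qed

\end{document}
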